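\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of domination for nilpotent Higgs bundles]{A short proof of the domination theorem for nilpotent Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two results of Q.~Li: (i) the domination of the length spectrum of a nilpotent polystable Higgs bundle, with its rigidity case; (ii) the sharp bound on the horizontal holomorphic sectional curvature of a period domain, and hence on the curvature of the Hodge metric on Calabi-Yau moduli. Both come from a sum-of-squares identity, obtained by applying the Gram-Schmidt process to a Jordan basis.
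\end{abstract}

\maketitle

\section{Introduction}
In \cite{Li}, Q.~Li uses a lower bound for the commutator of a nilpotent matrix with its adjoint to control Higgs bundles in the nilpotent cone and the curvature of period domains. This paper reproves the main results of \cite{Li} by elementary means.

For a partition $\lambda=(\lambda_i)$ of $n$, set
\[N_\lambda=\frac16\sum_i(\lambda_i^3-\lambda_i).\]
The constant $C_\lambda$ of \cite{Li} is $2/N_\lambda$. Partitions are ordered by dominance: $\mu\leq\lambda$ means that $\mu_1+\dots+\mu_p\leq\lambda_1+\dots+\lambda_p$ for every $p$.

\subsection{Riemann surfaces}
Let $\Sigma$ be a compact Riemann surface of genus at least $2$, with canonical bundle $K$ and conformal metric $g_\Sigma$ of curvature $-1$. Fix a lift $j_\Sigma:\pi_1(\Sigma)\to SL(2,\mathbb R)$ of the uniformizing representation, and let $K^{\frac12}$ be the corresponding square root of $K$. Write $\tau_m$ for the irreducible representation of $SL(2,\mathbb C)$ of dimension $m$, and put $\tau_\lambda=\bigoplus_i\tau_{\lambda_i}$. The Higgs bundle of $\tau_m\circ j_\Sigma$ is
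\[(S_m,\phi_m)=\Sym^{m-1}\Big(K^{\frac12}\oplus K^{-\frac12},\begin{pmatrix}0&0\\1&0\end{pmatrix}\Big).\]

Give $X=SL(n,\mathbb C)/SU(n)$ the invariant metric $g_X$ defined by the form $2\tr(YZ)$ on traceless Hermitian matrices. A polystable $SL(n,\mathbb C)$-Higgs bundle $(E,\phi)$ determines a representation $\rho:\pi_1(\Sigma)\to SL(n,\mathbb C)$ and an equivariant harmonic map $f:\widetilde\Sigma\to X$. Its length spectrum is $l_\rho(\gamma)=\inf_{x\in X}d(x,\rho(\gamma)x)$. When $\phi$ is nilpotent, the \textit{Jordan type} of $(E,\phi)$ is that of $\phi$ at a generic point.

\begin{thm}[Li \cite{Li}; see Section \ref{Surface}]\label{Domination}
Let $(E,\phi)$ be a nilpotent polystable $SL(n,\mathbb C)$-Higgs bundle over $\Sigma$ whose Jordan type is at most $\lambda$. Let $m_1,\dots,m_r$ be the distinct parts of $\lambda$, with multiplicities $k_1,\dots,k_r$. Then one of the following holds.
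\begin{enumerate}
\item For some $\alpha\in(0,1)$, we have $f^*g_X\leq\alpha^2N_\lambda\, g_\Sigma$ and $l_\rho\leq\alpha\cdot l_{\tau_\lambda\circ j_\Sigma}$.
\item We have $f^*g_X=N_\lambda\, g_\Sigma$, $l_\rho=l_{\tau_\lambda\circ j_\Sigma}$, and
\begin{equation}\label{Splitting}
(E,\phi)\cong\bigoplus_{i=1}^r(S_{m_i},\phi_{m_i})\otimes(V_i,0),\qquad
\rho\cong\bigoplus_{i=1}^r(\tau_{m_i}\circ j_\Sigma)\otimes\chi_i .
\end{equation}
Here $V_i$ is the flat bundle of a representation $\chi_i:\pi_1(\Sigma)\to U(k_i)$. In particular $V_i$ is polystable of rank $k_i$ and degree $0$. Moreover $\bigotimes_i(\det V_i)^{m_i}\cong\mathcal O$.
\end{enumerate}
\end{thm}

Every partition is at most $(n)$, and for $\lambda=(n)$ the twist in (\ref{Splitting}) is scalar. Denoting by $\mathbb P$ the projection to $PSL(n,\mathbb C)$, we get the following.

\begin{cor}
If $\rho$ comes from a nilpotent polystable Higgs bundle, then either $l_\rho\leq\alpha\cdot l_{\tau_n\circ j_\Sigma}$ with $\alpha<1$, or $\mathbb P(\rho)$ is conjugate to $\mathbb P(\tau_n\circ j_\Sigma)$.
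\end{cor}

\begin{rem}
In \cite{Li}, the conclusion about $\rho$ in case (2) is written $\mathbb P(\rho)=\mathbb P(\tau_\lambda\circ j_\Sigma)$. For general $\lambda$ this has to be read modulo the unitary twists $\chi_i$, which is what the proof there gives. Remark \ref{Twist} shows that the twists cannot be dropped.
\end{rem}

\begin{rem}\label{Comparison}
The proof in \cite{Li} rests on two substantial inputs. The first is the theorem of Ness \cite{Ness} and Schmid-Vilonen \cite{SV} on the minima of the norm of the moment map on a nilpotent orbit. Dai and Li \cite{DL} reprove it by studying critical points and the boundary of the orbit, with an induction on the Jordan type. The second is the description in \cite{DL} of equivariant totally geodesic surfaces in $X$, which gives the rigidity.

We need neither. The first is replaced by the identity (\ref{Squares}), which we use in a form that is linear in $\|A\|^2$. The energy density $u$ then satisfies
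\[\Delta u\geq2(u-N_\lambda)\quad\text{on all of }\Sigma,\]
so no curvature of a branched minimal surface and no Ahlfors lemma is involved. If $u\equiv N_\lambda$, the same computation shows that $\phi$ is parallel, and Schur's lemma gives both halves of (\ref{Splitting}) at once.
\end{rem}

\subsection{Period domains and Calabi-Yau moduli}
Let $\mathcal D$ be the period domain of polarized Hodge structures of weight $k$ with Hodge numbers $\mathcal R=(h^{k,0},\dots,h^{0,k})$. Give it the invariant Hermitian metric defined by the trace form, and let $T^h\mathcal D$ be its horizontal distribution, which we assume is nonzero. The conjugate partition $\mathcal R^t$ of \cite{Li} is recalled in Section \ref{Compositions}.

\begin{thm}[Li \cite{Li}; see Section \ref{Period}]\label{Curvature}
The maximum of the holomorphic sectional curvature of $\mathcal D$ over the directions in $T^h\mathcal D$ is $-C_{\mathcal R^t}=-2/N_{\mathcal R^t}$, where
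\[N_{\mathcal R^t}=\sum_{0\leq p<q\leq k}(q-p)\min_{p\leq i\leq q}h^{i,k-i}.\]
\end{thm}

\begin{cor}[Li \cite{Li}]\label{CY}
Let $\mathcal M$ be the universal deformation space of a polarized Calabi-Yau $m$-fold, $n=\dim\mathcal M$, and let $\mathcal R$ be the list of primitive Hodge numbers of weight $m$. The Hodge metric on $\mathcal M$ has holomorphic sectional curvature at most $-C_{\mathcal R^t}$. In particular, for $m=3,4,5$ this curvature is at most
\[-\frac2{n+9},\qquad-\frac1{2(\min\{a,n\}+4)},\qquad-\frac2{9\min\{a,n\}+a+25}\]
respectively, where $a=h^{2,2}$ for $m=4$ and $a=h^{3,2}$ for $m=5$.
\end{cor}

\begin{rem}
The ideas we use have the following sources.

(1) Testing a moment map against the weights of a filtration is the principle behind the moment-weight inequality \cite{Ness,GRS}. Proposition \ref{Key} is an explicit instance of it, for the weight filtration \cite{Schmid} of a nilpotent matrix. The bound for $\lambda=(n)$ goes back to Henrici \cite{Henrici}. Sabbah and Schnell \cite{SS} prove that case with an orthonormal triangularizing basis and apply it to Higgs fields.

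(2) The Bochner formula for $\phi$ is standard; see Simpson \cite{Simpson90}. The passage from metric domination to length domination is as in Deroin-Tholozan \cite{DT}.

(3) Biquard, Collier, Garc\'ia-Prada and Toledo \cite{BCGT} extend the curvature bound to other groups, again through critical points. Splittings like (\ref{Splitting}) occur in their work and in Viehweg-Zuo \cite{VZ}. Yu and Zhang \cite{YZ} use the parallelism of a nilpotent Higgs field in a rigidity theorem for Lyapunov exponents.
\end{rem}

\subsection*{Organization of the paper}
Section \ref{Algebra} contains the linear algebra. Theorem \ref{Domination} is proved in Section \ref{Surface}, using only Section \ref{Nilpotent}. Theorem \ref{Curvature} and Corollary \ref{CY} are proved in Section \ref{Period}.

\section{Algebraic inequalities}\label{Algebra}
For endomorphisms of an $n$-dimensional Hermitian vector space, write $(A,B)=\tr(AB^*)$ and $\|A\|^2=(A,A)$.

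\subsection{Nilpotent matrices}\label{Nilpotent}
For a nilpotent $A$, put
\[N(A)=\sum_{d\geq1}d\cdot\rank A^d .\]
If $A$ has Jordan type $\mu$, then $\rank A^d$ equals
\[b_d(\mu):=\sum_i\max\{\mu_i-d,0\}=\max_{p\geq0}\sum_{i\leq p}(\mu_i-d).\]
The last expression shows that $\mu\leq\lambda$ implies $b_d(\mu)\leq b_d(\lambda)$ for all $d$. Since $\sum_{d=1}^md(m-d)=(m^3-m)/6$, we also have $N(A)=\sum_dd\,b_d(\mu)=N_\mu$. As the ranks of the powers of $A$ determine its Jordan type, we obtain:

\begin{lem}\label{Ranks}
Let $A$ be nilpotent, with $\rank A^d\leq b_d(\lambda)$ for all $d\geq1$. Then $N(A)\leq N_\lambda$, with equality only if $A$ has Jordan type $\lambda$.
\end{lem}

\begin{prop}\label{Key}
Every nilpotent $A$ satisfies
\[\|[A,A^*]\|^2\geq4\|A\|^2-2N(A).\]
If equality holds, then $[[A,A^*],A]=2A$.
\end{prop}

\begin{proof}
Take a Jordan basis, and give the vectors $v,Av,\dots,A^{m-1}v$ of each chain the weights $1-m,3-m,\dots,m-1$. Number the basis so that the weights satisfy $w_1\geq\dots\geq w_n$, and apply the Gram-Schmidt process to get an orthonormal basis $e_1,\dots,e_n$.

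For each $w$, the span $F_w$ of the basis vectors of weight at least $w$ is the span of an initial segment, so it is the same for both bases. The Jordan basis shows that $AF_w\subset F_{w+2}$. Hence the matrix $(a_{ij})$ of $A$ in the basis $(e_i)$ satisfies
\[a_{ij}=0\quad\text{unless}\quad w_i-w_j\geq2.\]

Let $W=\diag(w_1,\dots,w_n)$ in this basis. A chain of length $m$ contributes $(m^3-m)/3$ to $\sum w_i^2$, so
\[\|W\|^2=2N(A),\qquad([A,A^*],W)=\sum_{i,j}(w_i-w_j)|a_{ij}|^2.\]
Expanding $\|[A,A^*]-W\|^2$ therefore gives
\begin{equation}\label{Squares}
\begin{split}
&\|[A,A^*]\|^2-4\|A\|^2+2N(A)\\
&\qquad=\|[A,A^*]-W\|^2+2\sum_{i,j}(w_i-w_j-2)|a_{ij}|^2 .
\end{split}
\end{equation}
Each term on the right is nonnegative. If all of them vanish, then $[A,A^*]=W$ and $[W,A]=2A$.
\end{proof}

If $A\neq0$, we may rescale it so that $\|A\|^2=N(A)$. The proposition then yields the scale-invariant inequality
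\begin{equation}\label{Homogeneous}
\frac{\|[A,A^*]\|^2}{\|A\|^4}\geq\frac2{N(A)}.
\end{equation}

\subsection{Compositions and conjugate partitions}\label{Compositions}
Let $\mathcal R=(r_0,\dots,r_k)$ be a list of nonnegative integers with sum $n$. Its diagram has a box $(p,s)$ in row $p$ and column $s$ for $1\leq s\leq r_p$. A \textit{run} is a maximal set of consecutive boxes in one column. The lengths of the runs form the \textit{conjugate partition} $\mathcal R^t$ of $n$.

\begin{lem}\label{Graded}
We have $N_{\mathcal R^t}=\sum_{p<q}(q-p)\min\{r_p,\dots,r_q\}$. If $A$ is an endomorphism of $U_0\oplus\dots\oplus U_k$, with $\dim U_p=r_p$ and $AU_p\subset U_{p-1}$ (where $U_{-1}=0$), then $N(A)\leq N_{\mathcal R^t}$.
\end{lem}

\begin{proof}
Count the vertical segments of $d+1$ consecutive boxes, first by the run containing them and then by their first row. This gives
\[b_d(\mathcal R^t)=\sum_{p=0}^{k-d}\min\{r_p,\dots,r_{p+d}\},\]
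and the formula for $N_{\mathcal R^t}$ follows. The map $A^d:U_{p+d}\to U_p$ factors through each of $U_p,\dots,U_{p+d}$. Thus $\rank A^d\leq b_d(\mathcal R^t)$, and Lemma \ref{Ranks} applies.
\end{proof}

\section{Nilpotent Higgs bundles on Riemann surfaces}\label{Surface}
We recall how $\rho$ and $f$ are defined; see \cite{Hitchin,Simpson88} and the survey \cite{LiSurvey}. A polystable $SL(n,\mathbb C)$-Higgs bundle has a Hermitian metric whose Chern connection $D$ satisfies Hitchin's equation. Writing locally $\phi=A\,dz$, we have
\begin{equation}\label{Hitchin}
D_{\bar z}A=0,\qquad[D_z,D_{\bar z}]=-[A,A^*].
\end{equation}
The connection $D+\phi+\phi^*$ is flat, and $\rho$ is its holonomy. The metric, read in a flat frame, is the map $f$. Its differential is identified, up to sign, with $\phi+\phi^*$.

By a \textit{disc coordinate at $x\in\Sigma$} we mean an identification of $\widetilde\Sigma$ with the unit disc that puts $0$ over $x$. In such a coordinate
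\[g_\Sigma=\frac{4|dz|^2}{(1-|z|^2)^2},\qquad\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z},\]
and the Christoffel symbols vanish at $0$. From now on $(E,\phi)$ is as in Theorem \ref{Domination}. Since $\tr A^2=0$, we have $f^*g_X=4\|A\|^2|dz|^2$. In other words,
\begin{equation}\label{Pullback}
f^*g_X=u\,g_\Sigma,\qquad u=(1-|z|^2)^2\|A\|^2,
\end{equation}
and $u$ is a smooth function on $\Sigma$.

\begin{prop}\label{Dichotomy}
Either $u<N_\lambda$ everywhere, or $u\equiv N_\lambda$. In the second case $\phi$ is a parallel section of $\End(E)\otimes K$. Moreover, at the center of every disc coordinate, $A$ has Jordan type $\lambda$ and satisfies $[[A,A^*],A]=2A$.
\end{prop}

\begin{proof}
By (\ref{Hitchin}), $D_{\bar z}D_zA=[[A,A^*],A]$. Hence
\[\partial_{\bar z}\partial_z\|A\|^2=\|D_zA\|^2+([[A,A^*],A],A)=\|D_zA\|^2+\|[A,A^*]\|^2.\]
At any point, the rank of $A^d$ is at most its generic value, which is at most $b_d(\lambda)$. So at the center of a disc coordinate, where $u=\|A\|^2$, Proposition \ref{Key} and Lemma \ref{Ranks} give
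\begin{equation}\label{Bochner}
\begin{split}
\Delta u&=\|D_zA\|^2+\|[A,A^*]\|^2-2u\\
&\geq2u-2N(A)\;\geq\;2(u-N_\lambda).
\end{split}
\end{equation}
Every point is such a center, so $(\Delta-2)(u-N_\lambda)\geq0$ on $\Sigma$. Evaluating at a maximum of $u$ gives $u\leq N_\lambda$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, if $u-N_\lambda$ vanishes at one point then it vanishes identically.

In that case both inequalities in (\ref{Bochner}) are equalities. Thus $D_zA=0$ at the center of every disc coordinate, and together with $D_{\bar z}A=0$ this says that $\phi$ is parallel. The other two assertions are the equality cases of Lemma \ref{Ranks} and Proposition \ref{Key}.
\end{proof}

To identify the second case we compare $E$ with the bundles $S_m$. The metric on $S_2$ given by $|dz^{\pm\frac12}|^2=(1-|z|^2)^{\pm1}$ solves (\ref{Hitchin}), and the holonomy of the resulting flat connection is $j_\Sigma$ \cite[Section 11]{Hitchin}. The tautological field $\phi_2$ is parallel, and at $z=0$ its matrix in a unitary frame is $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Taking symmetric powers, we see that $\phi_m=A_m\,dz$ is parallel, and that at $z=0$ the pair $A_m,A_m^*$ is the image of the standard nilpotent generators of $sl(2,\mathbb C)$ in the irreducible representation of dimension $m$.

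\begin{prop}\label{Rigidity}
If $u\equiv N_\lambda$, then $(E,\phi)$ and $\rho$ have the form (\ref{Splitting}).
\end{prop}

\begin{proof}
At the center of a disc coordinate at $x$, we have $[[A,A^*],A]=2A$ and, taking adjoints, $[[A,A^*],A^*]=-2A^*$. So $A,A^*$ make the fiber $E_x$ a representation of $sl(2,\mathbb C)$. On each irreducible summand $A$ is a single Jordan block. Since $A$ has type $\lambda$, the summands have dimensions $m_i$ and multiplicities $k_i$. Define
\[V_i=\{T\in\Hom(S_{m_i},E):\ \phi T=T\phi_{m_i},\ \ \phi^*T=T\phi_{m_i}^*\}.\]
The Higgs fields and their adjoints are parallel, so $V_i$ is a subbundle preserved by the Chern connection. By (\ref{Hitchin}), the curvature of this connection sends $T\in V_i$ to
\[-[A,A^*]\,T+T\,[A_{m_i},A_{m_i}^*]=0.\]
Thus $V_i$ is a flat unitary bundle. Call its holonomy $\chi_i$.

By Schur's lemma in each fiber, $V_i$ has rank $k_i$ and the evaluation map
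\[\bigoplus_{i=1}^rS_{m_i}\otimes V_i\longrightarrow E,\qquad s\otimes T\longmapsto Ts,\]
is an isomorphism. By construction it intertwines the Chern connections, the Higgs fields, and the fields $\phi_{m_i}^*\otimes1$ and $\phi^*$. It is therefore an isomorphism both of Higgs bundles and of flat bundles, which is (\ref{Splitting}). Taking determinants gives $\bigotimes_i(\det V_i)^{m_i}\cong\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Domination}]
Let $\gamma\neq1$, and let $\ell$ be the length of its closed geodesic in $(\Sigma,g_\Sigma)$. Then $j_\Sigma(\gamma)$ is conjugate to $\pm\diag(e^{\ell/2},e^{-\ell/2})$. Hence any representation of the form (\ref{Splitting}), in particular $\tau_\lambda\circ j_\Sigma$, sends $\gamma$ to a conjugate of $U\exp(\ell W/2)$. Here $U$ is diagonal and unitary, and $W$ is the diagonal matrix of weights of $\tau_\lambda$, so that $\tr W^2=2N_\lambda$. This element translates the geodesic $t\mapsto\exp(tW)\,SU(n)$ by the distance $\frac\ell2\sqrt{2\tr W^2}$. Since $X$ is simply connected and nonpositively curved, this distance is its translation length. So for all these representations the length of $\gamma$ is
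\[l_{\tau_\lambda\circ j_\Sigma}(\gamma)=\sqrt{N_\lambda}\,\ell .\]

If $u\equiv N_\lambda$, this formula, (\ref{Pullback}) and Proposition \ref{Rigidity} give case (2). Otherwise, by Proposition \ref{Dichotomy} and compactness, $u\leq\alpha^2N_\lambda$ for some $\alpha\in(0,1)$. By (\ref{Pullback}), the map $f$ is then $\alpha\sqrt{N_\lambda}$-Lipschitz. For a point $x$ on the axis of $\gamma$ in $\widetilde\Sigma$,
\[l_\rho(\gamma)\leq d(f(x),f(\gamma x))\leq\alpha\sqrt{N_\lambda}\,\ell=\alpha\cdot l_{\tau_\lambda\circ j_\Sigma}(\gamma).\]
This is case (1).
\end{proof}

\begin{rem}\label{Twist}
Let $\lambda=(2,1)$, and let $\chi$ be a unitary character with $\chi(\gamma)^6\neq1$ for some $\gamma$. The representation $\rho=(j_\Sigma\otimes\chi)\oplus\chi^{-2}$ is of the form (\ref{Splitting}), so it has the same lengths as $\tau_\lambda\circ j_\Sigma$. But two eigenvalues of $\rho(\gamma)$ have the non-real ratio $\pm e^{\ell/2}\chi(\gamma)^3$. Hence $\mathbb P(\rho)$ is not conjugate to $\mathbb P(\tau_\lambda\circ j_\Sigma)$.
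\end{rem}

\section{Applications to period domains and Calabi-Yau moduli}\label{Period}

\subsection{Period domains}
Fix a point $H=\bigoplus_pH^{p,k-p}$ of $\mathcal D$, with polarization $Q$. The summands are orthogonal for the Hodge inner product, which equals $i^{2p-k}Q(v,\bar w)$ on $H^{p,k-p}$. The horizontal tangent space at this point is
\[\mathfrak g^{-1,1}=\{\xi\in\End(H):\ \xi H^{p,q}\subset H^{p-1,q+1},\ \ Q(\xi\,\cdot,\cdot)+Q(\cdot,\xi\,\cdot)=0\},\]
with metric $\tr(\xi\eta^*)$. We use the classical formula of Griffiths and Schmid (\cite[Section 9]{GS}, \cite[Chapter 13]{CMP}): the holomorphic sectional curvature in a direction $0\neq\xi\in\mathfrak g^{-1,1}$ is
\[\kappa(\xi)=-\frac{\|[\xi,\xi^*]\|^2}{\|\xi\|^4}.\]

\begin{proof}[Proof of Theorem \ref{Curvature}]
Put $r_p=h^{p,k-p}$, so that $r_p=r_{k-p}$. Inequality (\ref{Homogeneous}) and Lemma \ref{Graded} give $\kappa(\xi)\leq-2/N_{\mathcal R^t}$, as well as the formula for $N_{\mathcal R^t}$.

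It remains to attain the bound. Choose orthonormal bases $(e_{p,s})_{1\leq s\leq r_p}$ of the spaces $H^{p,k-p}$ with $\overline{e_{p,s}}=e_{k-p,s}$. Then $Q(e_{p,s},e_{k-p,s})=i^k(-1)^p$, and all other pairings of basis vectors vanish. On each run $\{(p,s):p_0\leq p\leq p_1\}$, define
\[\xi e_{p,s}=x_{p,s}\,e_{p-1,s},\qquad x_{p,s}=\sqrt{(p-p_0)(p_1+1-p)},\]
so that $\xi e_{p_0,s}=0$. The reflection $p\mapsto k-p$ permutes the runs of each column. Hence $x_{k+1-p,s}=x_{p,s}$ whenever $(p,s)$ and $(p-1,s)$ are both boxes, and then
\begin{multline*}
Q(\xi e_{p,s},e_{k+1-p,s})+Q(e_{p,s},\xi e_{k+1-p,s})\\
=i^kx_{p,s}\big((-1)^{p-1}+(-1)^p\big)=0.
\end{multline*}
For any other pair of basis vectors both terms vanish. So $\xi\in\mathfrak g^{-1,1}$.

A run of length $m$ contributes $\sum_{d=1}^md(m-d)=(m^3-m)/6$ to $\|\xi\|^2$. On its span, $[\xi,\xi^*]$ is diagonal with entries $m-1,m-3,\dots,1-m$. Therefore $\|\xi\|^2=N_{\mathcal R^t}$ and $\|[\xi,\xi^*]\|^2=2N_{\mathcal R^t}$, which gives $\kappa(\xi)=-2/N_{\mathcal R^t}$.
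\end{proof}

\subsection{The Hodge metric}
The space $\mathcal M$ is smooth \cite{Tian}, and its local period map is a horizontal holomorphic immersion into $\mathcal D$ \cite{Griffiths}. The Hodge metric of Lu \cite{Lu} is the pullback of the metric of $\mathcal D$ under this map.

\begin{proof}[Proof of Corollary \ref{CY}]
Holomorphic sectional curvature does not increase on passing to a complex submanifold, so Theorem \ref{Curvature} gives the bound $-2/N_{\mathcal R^t}$. For $m=3,4,5$, put $a'=\min\{a,n\}$. When $a,n\geq1$, the runs give the following values.
\[
\begin{array}{c|c|c}
\mathcal R&\text{parts of $\mathcal R^t$ greater than $1$}&N_{\mathcal R^t}\\ \hline
(1,n,n,1)&(4,2^{n-1})&n+9\\
(1,n,a,n,1)&(5,3^{a'-1})&4a'+16\\
(1,n,a,a,n,1)&(6,4^{a'-1},2^{a-a'})&9a'+a+25
\end{array}
\]
Exponents denote multiplicities. If $a=0$, then $N_{\mathcal R^t}=2$ and the stated bounds hold a fortiori.
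\end{proof}

\end{document}
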